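# De-biasing the Lasso by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bellec and Zhang's theorem on the degrees-of-freedom adjusted de-biased Lasso. Shift the Gaussian score vector $z$ by a small multiple of the Lasso's prediction error. The shift is injective on a high-probability set, and its Jacobian determinant is explicit, with $n-|\hat S|$ as an exponent. The theorem follows because the image has Gaussian measure at most one. The proof needs no interpolation path, Stein identity or Lipschitz extension, and it gives a slightly sharper remainder.

## 1. The theorem

Let $y=X\beta+\varepsilon$, where $X\in\mathbb R^{n\times p}$ has independent $N(0,\Sigma)$ rows and $\varepsilon\sim N(0,\sigma^2I_n)$ is independent of $X$. The Lasso is
$$
\hat\beta\in\arg\min_b\ \mathcal L(b),\qquad \mathcal L(b)=\frac{\|y-Xb\|^2}{2n}+\lambda\|b\|_1 ,
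$$
where $\|\cdot\|$ is the Euclidean norm. Write $S=\operatorname{supp}\beta$, $s_0=|S|$ and $\hat S=\operatorname{supp}\hat\beta$.

The target is $\theta=a^\top\beta$ for a deterministic $a\neq0$. Put
$$
z=\frac{X\Sigma^{-1}a}{a^\top\Sigma^{-1}a},\qquad
F_\theta=\frac1{\sigma^2a^\top\Sigma^{-1}a},\qquad
T_n=\sqrt{nF_\theta}\,\frac{z^\top\varepsilon}{\|z\|^2}.
$$
Then $T_n$ has the $t$-distribution with $n$ degrees of freedom. For a possibly random $\nu\in[0,n]$, the de-biased estimator is
$$
\hat\theta_\nu=a^\top\hat\beta+\frac{z^\top(y-X\hat\beta)}{(1-\nu/n)\|z\|^2}.
$$
Define the remainder $R_n$ by
$$
\sqrt{nF_\theta}\,(1-\nu/n)(\hat\theta_\nu-\theta)
=T_n+\sqrt{F_\theta/n}\;a^\top(\hat\beta-\beta)\,(|\hat S|-\nu)+R_n. \tag{1}
$$
When $\nu=n$, the left side is read after multiplying out.

**Assumption A.** The constants $\rho_*>0$ and $\eta_2,\eta_3,\omega\in(0,1)$ are fixed. Everything else may depend on $n$, including positive integers $m,k$ with $s_*:=s_0+m+k\le p$.

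1. $\Sigma$ is invertible and $\Sigma_{jj}\le1$ for all $j$.
2. $\lambda=\eta_2^{-1}(1+\eta_3)\sigma\lambda_0$, where $\lambda_0=\sqrt{(2/n)\log(8p/k)}$.
3. Every principal submatrix $\Sigma_{AA}$ with $|A\setminus S|\le m+k$ has smallest eigenvalue at least $\rho_*$. If $\phi_{\rm cond}$ is the largest condition number among these submatrices and $\kappa=\big(\frac{1+\omega}{1-\omega}\big)^2\phi_{\rm cond}$, then
$$
(\kappa-1)(1+\eta_2)^2(s_0+k)<2(1-\eta_2)^2m. \tag{2}
$$
4. $p/k\to\infty$ and $s_*\lambda_0^2\to0$ as $n\to\infty$.

This is Assumption 3.1 of Bellec and Zhang [1], together with their asymptotic regime and with $\omega=\epsilon_1+\epsilon_2$. We have dropped their other side conditions. They state the eigenvalue bound for $|A\setminus S|=m+k$, which implies it for smaller sets by inclusion.

Their main result [1, Theorem 3.1] is that $R_n=O_{\mathbb P}(\lambda_0\sqrt{s_*})$. They improve this to $O_{\mathbb P}(\lambda_0\sqrt{s_0+k})$ when $\Sigma$ has bounded condition number. The following theorem contains both statements.

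**Theorem.** *Under Assumption A, $R_n=O_{\mathbb P}(\lambda_0\sqrt{s_0+k})$. More precisely, let*
$$
\delta=\frac{16}{\eta_2\sqrt{\rho_*}}\,\lambda_0\sqrt{s_0+k}. \tag{3}
$$
*Then for every fixed $x>0$, uniformly in $\beta,\Sigma,\sigma,a$ and $\nu$,*
$$
\mathbb P(|R_n|>4x\delta)\le 4e^{2-x}+2x^{-2}+o(1).
$$
*The same holds for any noise independent of $X$ such that $\mathbb P(\|\varepsilon\|\le(1+\eta_3)\sigma\sqrt n)\to1$.*

### Previous work

Javanmard and Montanari proposed the adjustment $\nu=|\hat S|$ and justified it for $\Sigma=I$ [2]. They later de-biased the Lasso for $s_0=o(n/\log^2p)$ when the columns of $\Sigma^{-1}$ have bounded $\ell_1$ norm [3]. The theorem of [1] needs no such bound, and it is still cited as the optimal result for this setting [4]. I know of two routes to it.

**Interpolation.** The proof in [1] occupies Section 8 and Appendices A and D–G of the arXiv version. It controls the Lasso uniformly along a path of Gaussian designs and differentiates along that path. It then proves four exponential-moment bounds and uses a second-order Stein formula to compare model sizes along the path.

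**Stein's formula in $z$.** The shortest route I know applies the second-order Stein formula [5] directly to the residual as a function of $z$, as in [6]. For the Lasso with $p>n$, one shows that this function is Lipschitz on a good event and extends it by Kirszbraun's theorem. One then identifies the almost-everywhere derivative of the extension and applies the Stein formula for Lipschitz vector fields. The results of [6] are stated for bounded $p/n$, so they must be adapted to the present regime and combined with a sparsity bound under (2).

Among related results, [7] treats multi-task regression with bounded spectrum. The Gaussian comparison argument of [8] describes the de-biased coordinates on average, rather than in a prescribed direction.

### What is new

1. **One change of variables replaces the Stein or interpolation argument** (Proposition 1). It takes place on the good event itself, so nothing needs to be extended. We differentiate only explicit rational functions, and never need the Lasso to be differentiable or its optimality conditions to be strict. The result is a finite-sample exponential inequality, where the Stein formula gives a second moment.
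2. **A cardinality constraint replaces the homotopy** in the sparsity bound of [1] (Lemma 2). One inequality then bounds both the model size and the prediction error, under exactly condition (2).
3. **The conclusion is slightly stronger.** The rate $\lambda_0\sqrt{s_0+k}$ holds without a bounded condition number and without Gaussian noise.

Several ingredients are borrowed. Nonlinear shifts of Gaussian measure go back to Cameron and Martin [9] and Ramer [10]. The decomposition $X=W+za^\top$ and the derivative formula (8) appear in [1, 6]. Inequality (9) and the choice of the set $T$ come from the sparsity argument of [1], which builds on Zhang [11]. Checking optimality of a restricted minimizer is in the spirit of Wainwright [12]. No result of these papers is assumed below.

### Standard facts and notation

We use three standard facts.

- **(F1) Change of variables.** Let $\Psi:U\to\mathbb R^n$ be $C^1$ on an open set $U\subset\mathbb R^n$. Suppose that $\Psi$ is injective and $\det D\Psi\ne0$ on a Borel set $E\subset U$. Then $\Psi(E)$ is Borel, and $\int_{\Psi(E)}\varphi=\int_E(\varphi\circ\Psi)\,|\det D\Psi|$ for every Borel $\varphi\ge0$. This is the usual formula for diffeomorphisms, summed over countably many small pieces of $E$.
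- **(F2) Gaussian singular values** [13, Theorem II.13]. For $d\le n$ and $u>0$, the singular values of an $n\times d$ standard Gaussian matrix all lie within $\sqrt d+u$ of $\sqrt n$ with probability at least $1-2e^{-u^2/2}$.
- **(F3) Uniqueness** [14, Lemma 4]. If $X$ has a Lebesgue density, the Lasso solution is almost surely unique. On the exceptional set we fix any Borel choice of minimizer.

Rescaling $a$, or rescaling $(y,\beta,\varepsilon,\sigma,\lambda)$ together, does not change $R_n$. We therefore take $a^\top\Sigma^{-1}a=1$ and $\sigma=1$. Then $z\sim N(0,I_n)$, and $W=X-za^\top$ is independent of $z$, since the two are jointly Gaussian and uncorrelated. Write
$$
h=\hat\beta-\beta,\qquad \alpha=a^\top h,\qquad f=Xh,\qquad r=y-X\hat\beta=\varepsilon-f .
$$
The Lasso solutions are characterized by the optimality condition
$$
X^\top r\in n\lambda\,\partial\|\hat\beta\|_1. \tag{4}
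$$
The quantity to control is
$$
\Delta=(n-|\hat S|)\,\alpha-z^\top f .
$$
Indeed, the left side of (1) equals $(n-\nu)\alpha/\sqrt n+T_n-\sqrt n\,z^\top f/\|z\|^2$. Hence $\nu$ cancels, and
$$
R_n=\frac n{\|z\|^2}\left[\frac{\Delta}{\sqrt n}+\Big(1-\frac{|\hat S|}n\Big)\,\alpha\,\frac{\|z\|^2-n}{\sqrt n}\right]. \tag{5}
$$

## 2. The change of variables

This section does not use Assumption A. Here $\Sigma\succ0$, $\beta$ and $\lambda>0$ are arbitrary, and $\varepsilon$ is any random vector independent of $X$.

**Proposition 1.** *Let $s\ge1$ be an integer and $0<\delta\le1$. Let $G$ be the event on which*
$$
\|\Sigma^{1/2}v\|\le 2\|Xv\|/\sqrt n\quad\text{for all $2s$-sparse }v, \tag{G1}
$$
$$
|\hat S|\le s,\qquad \|r\|\le3\sqrt n,\qquad |\alpha|\le\delta,\qquad\|f\|\le\delta\sqrt n. \tag{G2}
$$
*Then*
$$
\mathbb E\big[\mathbf 1_G\,e^{t\Delta}\big]\le2e^{2n\delta^2t^2}\qquad\text{for } |t|\le1/12 .
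$$

**Proof.** Condition on $(W,\varepsilon)$. All quantities are now functions of $z$ through $X=W+za^\top$, and we regard $G$ as a Borel subset of $\mathbb R^n$. On $G$, Cauchy–Schwarz and (G1) give
$$
|a^\top v|\le\|\Sigma^{1/2}v\|\le2\|Xv\|/\sqrt n\quad\text{for all $2s$-sparse }v. \tag{6}
$$
Consider the map
$$
\Phi(z)=z+tf(z).
$$

*Step 1: $\Phi$ is injective on $G$.* Suppose that $z,z'\in G$ and $\Phi(z)=\Phi(z')$. Use primes for quantities evaluated at $z'$, and put $e=f-f'=r'-r$. Then $z-z'=-te$, so $X-X'=-tea^\top$. Therefore
$$
X(h-h')=(1+t\alpha')\,e,\qquad X^\top r-X'^\top r'=-X^\top e-t\,(e^\top r')\,a .
$$
Note that $1+t\alpha'>0$. By (4) and monotonicity of the subdifferential, $(h-h')^\top(X^\top r-X'^\top r')\ge0$. This says that
$$
(1+t\alpha')\|e\|^2\le-t\,(\alpha-\alpha')\,e^\top r' .
$$
The vector $h-h'=\hat\beta-\hat\beta'$ is $2s$-sparse, so (6) gives $|\alpha-\alpha'|\le2(1+t\alpha')\|e\|/\sqrt n$. Since $\|r'\|\le3\sqrt n$, we obtain $\|e\|^2\le6|t|\,\|e\|^2\le\|e\|^2/2$. Thus $e=0$ and $z=z'$.

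*Step 2: the Jacobian.* Partition $G$ into the finitely many Borel sets
$$
G_\zeta=\{z\in G:\operatorname{sgn}\hat\beta=\zeta\},\qquad\zeta\in\{-1,0,1\}^p .
$$
Fix $\zeta$ and let $A$ be its support. The set $U$ of all $z$ for which $X_A$ has full column rank is open, and it contains $G_\zeta$ by (G1). For $z\in U$, let $b(z)$ be the unique vector supported on $A$ such that $f_\zeta=X(b-\beta)$ satisfies
$$
X_A^\top(\varepsilon-f_\zeta)=n\lambda\zeta_A. \tag{7}
$$
This is a linear system for $b_A$ with matrix $X_A^\top X_A$, so $f_\zeta$ is a rational function of $z$, smooth on $U$. By (4), $b=\hat\beta$ on $G_\zeta$. Thus $\Phi$ agrees on $G_\zeta$ with the smooth map $\Phi_\zeta(z)=z+tf_\zeta(z)$.

Differentiate at a point of $G_\zeta$ in a direction $u$, so that $\dot X=ua^\top$. The definition of $f_\zeta$ and equation (7) give
$$
\dot f_\zeta=\alpha u+X_A\dot b_A,\qquad X_A^\top\dot f_\zeta=(r^\top u)\,a_A .
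$$
Let $P$ be the orthogonal projection onto the range of $X_A$, and let $w=X_A(X_A^\top X_A)^{-1}a_A$. If $A$ is empty, both are zero. The first equation determines $(I-P)\dot f_\zeta$ and the second determines $P\dot f_\zeta$, so
$$
Df_\zeta=\alpha(I-P)+wr^\top. \tag{8}
$$
Since $(I-P)w=0$, we can factor $D\Phi_\zeta=\big(I+t\alpha(I-P)\big)\big(I+twr^\top\big)$. Hence
$$
\det D\Phi_\zeta=(1+t\alpha)^{\,n-|\hat S|}\,(1+t\,r^\top w)\qquad\text{on }G_\zeta .
$$
Apply (6) to the vector $v$ supported on $A$ with $v_A=(X_A^\top X_A)^{-1}a_A$. It gives $\|w\|^2=a^\top v\le2\|w\|/\sqrt n$. So $|r^\top w|\le6$, and $1+t\,r^\top w\ge1/2$.

*Step 3: the image has measure at most one.* Let $\varphi$ be the standard Gaussian density on $\mathbb R^n$. By Step 1, the sets $\Phi_\zeta(G_\zeta)$ are disjoint and (F1) applies to each of them. Therefore
$$
1\ \ge\ \sum_\zeta\int_{\Phi_\zeta(G_\zeta)}\varphi
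\ \ge\ \frac12\int_G(1+t\alpha)^{\,n-|\hat S|}\,e^{-tz^\top f-t^2\|f\|^2/2}\,\varphi(z)\,dz .
$$
Use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, together with (G2). The last integrand is then at least $e^{t\Delta-2n\delta^2t^2}\varphi(z)$. Averaging over $(W,\varepsilon)$ finishes the proof. ∎

## 3. Model size and prediction error

This section is deterministic. Write $M=X^\top X/n$ and $g=X^\top\varepsilon/n$.

**Lemma 2.** *Let $T\supseteq S$, let $m\ge1$ be an integer, and let $\eta\in(0,1)$, $\rho>0$, $\kappa\ge1$. Suppose that*

1. *$|g_j|\le\eta\lambda$ for $j\notin T$, and $\|g_T\|+\lambda\sqrt{|T|}\le B$;*
2. *every $M_{AA}$ with $|A\setminus T|\le m$ has smallest eigenvalue at least $\rho$ and condition number at most $\kappa$;*
3. *$(\kappa-1)B^2<2(1-\eta)^2\lambda^2m$.*

*Then some Lasso solution $b$ satisfies $|\operatorname{supp}b\setminus T|<m$ and $\|X(b-\beta)\|^2/n\le B^2/\rho$.*

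**Proof.** Let $b$ minimize $\mathcal L$ among vectors with at most $m$ nonzero coordinates outside $T$. It exists because this set is closed and $\mathcal L$ is continuous and coercive. We show that the constraint is slack.

Put $J=\operatorname{supp}b\setminus T$ and $A=T\cup J$. If $A$ is empty, then $b=\beta=0$ and both bounds are trivial. Otherwise, $b-\beta$ is supported on $A$, and $b$ minimizes $\mathcal L$ among vectors supported on $A$. So, for some $\zeta\in\partial\|b_A\|_1$,
$$
v:=M_{AA}(b-\beta)_A=g_A-\lambda\zeta .
$$
Split $v=v_T+v_J$ into its parts on $T$ and $J$, padded with zeros. Then $\|v_T\|\le B$. For $j\in J$ we have $\beta_j=0$, $b_jv_j\le0$ and $|v_j|\ge(1-\eta)\lambda$.

Let $N=M_{AA}^{-1}$. Then $v^\top Nv_J=\sum_{j\in J}b_jv_j\le0$, so expanding $v_T=v-v_J$ gives
$$
v_T^\top Nv_T\ \ge\ v^\top Nv+v_J^\top Nv_J. \tag{9}
$$
This yields both bounds. First,
$$
\|X(b-\beta)\|^2/n=v^\top Nv\le v_T^\top Nv_T\le B^2/\rho .
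$$
Second, $N$ has condition number at most $\kappa$, so (9) gives $\kappa\|v_T\|^2\ge\|v\|^2+\|v_J\|^2=\|v_T\|^2+2\|v_J\|^2$. Hence
$$
2(1-\eta)^2\lambda^2|J|\le2\|v_J\|^2\le(\kappa-1)B^2 ,
$$
and $|J|<m$ by hypothesis 3.

Since $|J|<m$, any single coordinate of $b$ can be changed without violating the constraint. Therefore $X_j^\top(y-Xb)\in n\lambda\,\partial|b_j|$ for every $j$. This is condition (4), so $b$ is a Lasso solution. ∎

## 4. Proof of the theorem

Take $s=s_*$ and $\delta$ as in (3), and put $L=\sqrt n\,\lambda_0=\sqrt{2\log(8p/k)}$. By Assumption A, $L\to\infty$, $\delta\to0$ and $\delta\sqrt n\to\infty$. Decreasing $\omega$ preserves (2), so we may assume $\omega\le1/2$. We first show that $\mathbb P(G)\to1$.

**The design.** Let $d=\min(2s_*,p)$, so that $k\le d=o(n)$. The number of sets $A\subset\{1,\dots,p\}$ of size $d$ is at most
$$
(ep/d)^d\le e^{ns_*\lambda_0^2}=e^{o(n)}.
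$$
Apply (F2) with $u=\omega\sqrt n/2$ to each matrix $X_A\Sigma_{AA}^{-1/2}$ and take a union bound. With probability tending to one,
$$
(1-\omega)\|\Sigma^{1/2}v\|\le\|Xv\|/\sqrt n\le(1+\omega)\|\Sigma^{1/2}v\|\quad\text{for all $2s_*$-sparse }v .
$$
This gives (G1). It also shows that every $M_{AA}$ with $|A\setminus S|\le m+k$ has smallest eigenvalue at least $\rho_*/4$ and condition number at most $\kappa$.

**The noise.** With probability tending to one, $\|\varepsilon\|\le(1+\eta_3)\sqrt n$. Apart from independence, this is the only property of the noise that we use. Given such an $\varepsilon$, each $\xi_j=g_j/(\eta_2\lambda)$ is centered normal with variance at most $1/L^2$.

For $Z\sim N(0,1)$ and $L\ge1$, integration by parts gives $\mathbb E[Z^2\mathbf 1_{|Z|>L}]\le2Le^{-L^2/2}$. Since $e^{-L^2/2}=k/(8p)$, we have, conditionally on $\varepsilon$,
$$
\mathbb E\sum_{j=1}^p\xi_j^2\mathbf 1_{|\xi_j|>1}\le\frac k{4L},
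\qquad
\mathbb E\sum_{j\in S}\xi_j^2\le\frac{s_0}{L^2}.
$$
By Markov's inequality, with probability tending to one these two sums are at most $k$ and $s_0$ respectively. In that case $T=S\cup\{j:|\xi_j|>1\}$ satisfies
$$
|T\setminus S|\le k,\qquad\|g_T\|\le\eta_2\lambda\sqrt{s_0+k},\qquad |g_j|\le\eta_2\lambda\ \text{ for } j\notin T .
$$

**The event $G$.** On the design and noise events, Lemma 2 applies with
$$
\eta=\eta_2,\qquad\rho=\rho_*/4,\qquad B=(1+\eta_2)\lambda\sqrt{s_0+k}\le4\lambda_0\sqrt{s_0+k}/\eta_2 .
$$
Its hypothesis 3 is exactly (2). By (F3), the solution it provides is almost surely $\hat\beta$. Thus
$$
|S\cup\hat S|\le s_*,\qquad\|f\|/\sqrt n\le2B/\sqrt{\rho_*}\le\delta/2 .
$$
In particular $h$ is $s_*$-sparse, so $|\alpha|\le\|\Sigma^{1/2}h\|\le\delta$ by (G1). Also $\|r\|\le\|\varepsilon\|+\|f\|\le3\sqrt n$ once $\delta\le1$. So (G2) holds, and $\mathbb P(G)\to1$.

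**Conclusion.** For large $n$, Proposition 1 applies with $t=\pm1/(\delta\sqrt n)$. Markov's inequality gives
$$
\mathbb P\big(G\cap\{|\Delta|>x\delta\sqrt n\}\big)\le4e^{2-x}.
$$
Chebyshev's inequality gives
$$
\mathbb P\big(\big|\|z\|^2-n\big|>x\sqrt n\big)\le2/x^2 .
$$
On $G$ and outside these two events, $n/\|z\|^2\le2$ for large $n$, and (5) yields
$$
|R_n|\le2(x\delta+x\delta)=4x\delta .
$$
None of the probability bounds depends on $\beta,\Sigma,\sigma,a$ or $\nu$ beyond Assumption A. ∎

**Consequences.** On $G$ we have $|\hat S|\le s_*=o(n)$ and $|\alpha|\le\delta$. For Gaussian noise, taking $\nu=|\hat S|$ and $\nu=0$ in (1) therefore gives
$$
\sqrt{nF_\theta}\,(\hat\theta_{|\hat S|}-\theta)\xrightarrow{d}N(0,1),
\qquad
\sqrt{nF_\theta}\,(\hat\theta_0-\theta)=T_n+O_{\mathbb P}\big(\delta\,(1+s_*/\sqrt n)\big).
$$
These are the efficiency of the adjusted estimator and the bound for the unadjusted one in [1, Corollaries 3.2 and 3.3].
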